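\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\loc}{\text{\rm{loc}}}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Def}{def}
\let\geq\geqslant
\let\leq\leqslant

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
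\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stability, Capacity, and Self-Adjointness]{Stability, Capacity, and
Essential Self-Adjointness of Schr\"odinger Operators with Arbitrary Singular Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a potential $V$ $\beta$-stable if $-\beta\Delta+V$ is bounded from below,
where $0\leq\beta<1$. We determine, in every dimension, the closed sets $\Sigma$
and the weak Lebesgue classes for $V_-$ for which $\beta$-stability forces
essential self-adjointness of $-\Delta+V$ on $C_0^\infty(\R^n\setminus\Sigma)$.
The answer depends on the exponent
\[
p=1+(1-\beta)^{-1/2}.
\]
The necessary and sufficient condition on $\Sigma$ is that its capacity $C_{2,p}$
vanish. For $V_-$, the local weak $L^p$ class suffices in all dimensions, and
this exponent is optimal.

We also express the deficiency index of an arbitrary $\beta$-stable operator as a
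sum of local indices, and show that the sets which can always be omitted from
this sum are those of zero $C_{2,p}$-capacity. Thus deficiency indices decouple
for singularities that intersect or accumulate.

The integrability statement is proved for all symmetric Markov generators. As
applications, we reduce essential self-adjointness of stable $N$-body operators
with strongly singular pair potentials to the two-body problem, and prove it for
pseudo-relativistic Coulomb and Newtonian systems of bosons or fermions up to
three quarters of the critical coupling.
\end{abstract}

\maketitle

{\scriptsize{\tableofcontents}}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper asks when a lower bound on the energy of a singular Schr\"odinger
operator already determines its dynamics. Let $\Sigma\subsetneq\R^n$ be closed,
let $\Omega=\R^n\setminus\Sigma$, and let $V\in L^2_{\loc}(\Omega)$ be
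real-valued. We write $H$ for the closure in $L^2(\Omega)$ of
$(-\Delta+V)\upharpoonright_{C_0^\infty(\Omega)}$, and $\Def(H)$ for the common
value of its deficiency indices. If $\Sigma$ is empty and $V$ is continuous, then
semiboundedness of $H$ implies $\Def(H)=0$, by the Povzner--Wienholtz theorem
\cite{Wi58}. Inverse-square potentials show that this fails in the presence of
singularities. It is then natural to ask whether semiboundedness with a margin
suffices, and how large the margin must be.

Given $\beta\in[0,1)$, we call $V$, or the pair $(\Sigma,V)$,
\emph{$\beta$-stable} if for some $b\geq0$,
\begin{equation} \label{1.1}
\beta\|\nabla g\|^2+\int_\Omega V|g|^2\geq-b\|g\|^2,\quad g\in C_0^\infty(\Omega).
\end{equation}
This holds if $V_-=\max(-V,0)$ obeys a relative form bound with constant $\beta$.
It is much weaker, since it takes cancellations into account. For example, the
divergence of a bounded vector field is $\beta$-stable for all $\beta>0$.
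Throughout the paper we associate with $\beta$ the numbers
\begin{equation} \label{1.2}
s=\sqrt{1-\beta},\quad p=1+\frac1s,\quad p'=\frac{p}{p-1}=1+s,
\quad\text{so that}\quad\beta=\frac{p(p-2)}{(p-1)^2}.
\end{equation}
Our main result answers the question in terms of the Sobolev capacity $C_{2,p}$
(see Section \ref{s2}) and the weak Lebesgue spaces $L^{q,\infty}$.

\begin{theorem} \label{t1.1}
Let $n\in\N$, $\beta\in[0,1)$, $q\in[2,\infty)$, and let $\Sigma\subsetneq\R^n$
be closed. Then the following statements are equivalent: \\[.5mm]
$(i)$ $-\Delta+V$ is essentially self-adjoint on $C_0^\infty(\Omega)$ for every
$\beta$-stable $V\in L^2_{\loc}(\Omega)$ with
$V_-\in L^{q,\infty}_{\loc}(\Omega)$. \\[.5mm]
$(ii)$ $C_{2,p}(\Sigma)=0$, and at least one of the inequalities $q\geq p$,
$q>n/2$ holds. \\[.5mm]
If $C_{2,p}(\Sigma)>0$, then $(i)$ fails for some nonpositive
$V\in C^\infty(\Omega)$.
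\end{theorem}

No regularity is required of $\Sigma$, and nothing beyond \eqref{1.1} is required
of $V$ near $\Sigma$ or near infinity. The capacity condition holds whenever
$2p\leq n$ and $\Sigma$ has $\sigma$-finite Hausdorff measure of dimension
$n-2p$. For instance, suppose that $-\frac34\Delta+V$ is bounded from below. Then,
however large $n$ is, singular sets of codimension six need no boundary
conditions, and $V_-\in L^{3,\infty}_{\loc}$ suffices away from them. Neither six
nor three can be lowered.

Theorem \ref{t1.1} rests on a decoupling formula. To every $\beta$-stable pair
and every $x\in\R^n$ we attach a local index $\Def_x(H)$, which depends only on
the germ of $(\Sigma,V)$ at $x$. In Theorem \ref{t4.7} we prove that
\begin{equation} \label{1.3}
\Def(H)=\sum_{x\in\R^n\setminus F}\Def_x(H)
\end{equation}
holds for all $\beta$-stable pairs if and only if $C_{2,p}(F)=0$.

These results compare with earlier work as follows.

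$\bullet$ Our starting point is the theorem of Gesztesy, Mitrea, Nenciu, and
Teschl \cite{GMNT16}, itself motivated by \cite{FMT07}, that
$\Def(H)=\sum_j\Def(H_j)$ for compact, uniformly separated singularities.
Corollary \ref{c4.8} gives this identity for singular sets that may be unbounded,
may approach each other at infinity, and may meet or accumulate on a set of zero
capacity. We assume \eqref{1.1}, which \cite{GMNT16} does not, so neither result
contains the other.

$\bullet$ For $\beta=0$ and $\Sigma=\emptyset$, Theorem \ref{t1.1} is Kato's
theorem \cite{Ka72} on $L^2_{\loc}$-potentials bounded from below. For $V=0$ the
criterion $C_{2,2}(\Sigma)=0$ is classical; see \cite{HKM17}, \cite{HMS23}.
Removability for $V\geq0$ under Hausdorff conditions, also on manifolds, is
treated in \cite{PVV23} and, recently, in \cite{BLV26}. We are not aware of an
earlier characterization of the removable sets for any $\beta>0$.

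$\bullet$ For $n\geq5$ and $\beta=n(n-4)/(n-2)^2$ one has $p=n/2$. By Hardy's
inequality, Theorem \ref{t1.1} then contains the Kalf--Walter--Schmincke--Simon
theorem \cite{KW72}, \cite{Sc72}, \cite{Si73} for $V\geq-n(n-4)/(4|x|^2)$.
Combined with symmetric rearrangement, it also contains the weak $L^{n/2}$ version
of that theorem due to Kovalenko, Perelmuter, and Semenov \cite{KPS81}. Both are
thereby extended to arbitrary closed countable singular sets.

$\bullet$ The localization theorems of Simader \cite{Si78} and Brezis \cite{Br79}
extend the Povzner--Wienholtz theorem to potentials whose local singularities are
controlled by other means; see also \cite{BMS02}. When $\Sigma=\emptyset$ and
$V_-$ itself is form bounded, criteria that trade the form bound against
integrability belong to the $L^p$-theory of Schr\"odinger semigroups
\cite{Se77}, \cite{Pe90}, \cite{LS96}, and we claim no priority for sufficiency in
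that case. Our argument uses only the one-sided bound \eqref{1.1}. Its abstract
version applies even when stability holds only on antisymmetric functions.

$\bullet$ For $N$ particles the collision planes intersect, so \cite{GMNT16} does
not apply. Essential self-adjointness under pointwise lower bounds on the pair
potentials was studied in \cite{CG75}, \cite{KS77}. Theorem \ref{t5.2} gives a
necessary and sufficient condition for stable systems, with no pointwise bound.

Several known ideas enter the proofs. Hardy inequalities are combined with
Agmon's weighted identity \cite{Ag82}, as in \cite{Br04}, \cite{NN09}. The Hardy
inequality we use comes from the geometric mean construction of Devyver, Fraas,
and Pinchover \cite{DFP14}. Powers of capacitary cutoffs are used as in Baras and
Pierre \cite{BP84}, and inequalities for Markov generators are reduced to
two-point inequalities as in \cite{LS96}. The additional step is to build the
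Agmon weight $w^{-s/2}$ from the $p$th power of the very error term that has to be
controlled. The Hardy inequality then has a remainder which absorbs that error.

The paper is organized as follows. Section \ref{s2} collects background
material. Section \ref{s3} proves that stability implies essential
self-adjointness for perturbations of Markov generators. Section \ref{s4}
introduces local indices and proves \eqref{1.3}. Section \ref{s5} treats
multipolar and many-body operators and ends with the proof of Theorem \ref{t1.1}.
The appendix contains estimates needed for the counterexamples.

As to notation, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and scalar product of
the $L^2$-space at hand, $\|\cdot\|_r$ is the $L^r$-norm, and $B(x;r)$ is an open
ball. Functions on $\Omega$ are extended by zero. A function $f$ lies in
$L^{q,\infty}_{\loc}(\Omega)$ if $\sup_{t>0}t^q|\{x\in K\,|\,|f(x)|>t\}|<\infty$
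for all compact $K\subset\Omega$. Dimensions take values in
$\{0,1,2,\dots,\infty\}$, and $C$ denotes constants that may change from line to
line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functional Analytic and Potential Theoretic Background} \label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If $S$ is a densely defined symmetric operator with $S\geq-b$, then both of its
deficiency indices equal $\dim\ker(S^*+E)$ for every $E>b$, and its quadratic
form is closable \cite[Sects.~X.1, X.3]{RS}.

For $1<p<\infty$ and compact $K\subset\R^n$, set
\[
C_{2,p}(K)=\inf\big\{\|\eta\|_{W^{2,p}(\R^n)}^p\,\big|\,
\eta\in C_0^\infty(\R^n),\ \eta\geq1\text{ on }K\big\}.
\]
For an arbitrary set $F$, we write $C_{2,p}(F)=0$ if every compact subset of $F$
has capacity zero, and $C_{2,p}(F)>0$ otherwise. Let $G>0$ be the convolution
kernel of $(1-\Delta)^{-1}$. It is smooth off the origin, decays exponentially,
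and has integral one. We use the following facts; see
\cite[Sects.~2.2, 2.6, 3.3, 5.1]{AH96} and \cite[Ch.~13]{Ma11}.

\begin{theorem} \label{t2.1}
Let $1<p<\infty$ and let $K\subset\R^n$ be compact. \\[.5mm]
$(i)$ $C_{2,p}(K)>0$ if and only if $K$ carries a finite positive measure
$\mu\neq0$ with $G*\mu\in L^{p'}(\R^n)$. \\[.5mm]
$(ii)$ If $C_{2,p}(K)=0$, there are $\eta_j\in C_0^\infty(\R^n)$ with
$0\leq\eta_j\leq1$, $\eta_j=1$ near $K$, and $\|\eta_j\|_{W^{2,p}}\to0$. \\[.5mm]
$(iii)$ If $2p\leq n$, sets of $\sigma$-finite $(n-2p)$-dimensional Hausdorff
measure have capacity zero. If $2p>n$, only the empty set has capacity zero.
\end{theorem}

By the Gagliardo--Nirenberg inequality
$\|\nabla\eta\|_{2p}^2\leq C\|\eta\|_\infty\|\eta\|_{W^{2,p}}$, the functions in
$(ii)$ also satisfy $\|\nabla\eta_j\|_{2p}\to0$.

\begin{lemma}[cf.\ \cite{DFP14}] \label{l2.2}
Let $z,w\in C^2(\R^n)$ be positive and let $\Psi\in H^1(\R^n)$ have compact
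support. Then
\begin{equation} \label{2.1}
\frac14\int\Big|\nabla\ln\frac zw\Big|^2|\Psi|^2\leq\|\nabla\Psi\|^2
+\frac12\int\Big(\frac{\Delta z}z+\frac{\Delta w}w\Big)|\Psi|^2.
\end{equation}
\end{lemma}
\begin{proof}
For $h=\sqrt{zw}$, integration by parts gives
$0\leq\|h\nabla(\Psi/h)\|^2=\|\nabla\Psi\|^2+\int(\Delta h/h)|\Psi|^2$. Moreover,
$\Delta h/h=\frac12(\Delta z/z+\Delta w/w)-\frac14|\nabla\ln(z/w)|^2$.
\end{proof}

We also record that for real $\chi\in C^\infty(\R^n)$ and $g\in C_0^\infty(\R^n)$,
\begin{equation} \label{2.2}
\|\nabla(\chi g)\|^2=\|\chi\nabla g\|^2-\int\chi(\Delta\chi)|g|^2.
\end{equation}
Let $\chi$ have compact support and $0\leq\chi\leq1$. By \eqref{2.2}, inequality
\eqref{1.1} for $V$ and $\chi g$ implies \eqref{1.1} for $\chi^2V$ and $g$, with
the same $\beta$ and a larger $b$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability Implies Self-Adjointness. An Abstract Approach} \label{s3}
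%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $0<\beta<1$, so that $0<s<1$ and $p>2$. The group $\Gamma$ below
serves only to include bosons and fermions, and may be taken to be trivial on a
first reading.

\begin{hypothesis} \label{h3.1}
Let $(X,m)$ be a $\sigma$-finite standard Borel measure space. \\[.5mm]
$(i)$ $A\geq0$ is self-adjoint in $L^2(X)$, and $P_t=e^{-tA}$ is sub-Markovian,
that is, $0\leq g\leq1$ implies $0\leq P_tg\leq1$. \\[.5mm]
$(ii)$ $V\in L^2(X)+L^\infty(X)$ is real-valued, and $m(\{V_->t\})=O(t^{-p})$ as
$t\to\infty$. \\[.5mm]
$(iii)$ $\Gamma$ is a finite group of measure preserving transformations of $X$
which commute with $P_t$ and leave $V$ invariant,
$\sigma\colon\Gamma\to\{\pm1\}$ is a homomorphism, and
\[
\cK=\{g\in L^2(X)\,|\,g\circ\gamma=\sigma(\gamma)g,\ \gamma\in\Gamma\},\quad
\cD=\dom(A)\cap L^\infty(X).
\]
$(iv)$ For some $b\geq0$, one has $\beta(g,Ag)+(g,Vg)\geq-b\|g\|^2$ for all
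$g\in\cD\cap\cK$.
\end{hypothesis}

The operators $P_t$ act as contractions on every $L^r(X)$, and form a strongly
continuous semigroup on $L^1(X)$ \cite[Theorem~1.4.1]{Da89}. We denote its
generator by $-A_1$. Since $X$ is standard Borel, for each $t$ there is a
symmetric positive measure $J_t$ on $X\times X$, with marginals at most $m$, such
that $\int g\,P_th\,dm=\iint g(x)h(y)\,dJ_t$.

\begin{lemma} \label{l3.2}
Assume Hypothesis \ref{h3.1}\,$(i)$. Let $u\in L^2(X)$ be real-valued, let
$1\leq w\in L^\infty(X)$ and $k>0$, and put
\begin{equation} \label{3.1}
\phi=\sgn(u)\min(w^{-s}|u|,k),\quad\Psi=w^{s/2}\phi.
\end{equation}
Then, for all $t>0$,
\begin{equation} \label{3.2}
(\phi,(I-P_t)u)\geq\beta\,(\Psi,(I-P_t)\Psi)
+\frac{s^2}2\int\frac{w-P_tw}{w}\,\Psi^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $v=w^s\phi$. Where $u>v$ one has $\phi=k$, and where $u<v$ one has $\phi=-k$.
As $|P_t\phi|\leq k$, it follows that $(u-v)(\phi-P_t\phi)\geq0$. Define
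$\tau(x,y)$ by $e^{2\tau}=w(y)/w(x)$. By the symmetry of $J_t$,
\begin{equation} \label{3.3}
(\phi,(I-P_t)u)\geq(\phi,(I-P_t)v)
=\|\Psi\|^2-\iint\cosh(s\tau)\Psi(x)\Psi(y)\,dJ_t.
\end{equation}
Comparing power series shows $\cosh(s\tau)-1\leq s^2(\cosh\tau-1)$, and therefore
$0\leq\cosh(s\tau)-\beta\leq s^2\cosh\tau$. Hence the double integral in
\eqref{3.3} is at most
\[
\beta(\Psi,P_t\Psi)+s^2\iint\cosh(\tau)|\Psi(x)\Psi(y)|\,dJ_t.
\]
Using $2|\Psi(x)\Psi(y)|\leq e^\tau\Psi(x)^2+e^{-\tau}\Psi(y)^2$ and symmetry once
more, one finds
\[
\iint\cosh(\tau)|\Psi(x)\Psi(y)|\,dJ_t
\leq\iint\frac{1+e^{2\tau}}2\Psi(x)^2\,dJ_t
\leq\frac12\int\Big(1+\frac{P_tw}w\Big)\Psi^2.
\]
Since $\beta+s^2=1$, these bounds give \eqref{3.2}.
\end{proof}

\begin{theorem} \label{t3.3}
Assume Hypothesis \ref{h3.1}. Then $A+V$ is essentially self-adjoint on
$\cD\cap\cK$, as an operator in $\cK$.
\end{theorem}
\begin{proof}
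Replacing $V$ by $V\chi_{\{|V|>c\}}$ with $c$ large is a bounded perturbation. We
may thus assume that $V\in L^1\cap L^2$, that $m(\{V\neq0\})<\infty$, and that
$m(\{V_->t\})\leq Ct^{-p}$ for $t\geq1$. Put $E=b+2$, and let $u\in\cK$ be
orthogonal to $(A+V+E)(\cD\cap\cK)$. We must show $u=0$, and may take $u$
real-valued.

\smallskip\noindent
$(1)$ \emph{The equation in $L^1$.} The orthogonal projection onto $\cK$ preserves
$\cD$ and commutes with $A+V$. So $u$ is orthogonal to all of $(A+V+E)\cD$. For
$h\in L^1\cap L^\infty$ one has $(A+E)^{-1}h\in\cD$. Since $Vu\in L^1$, this gives
\[
\int uh=-\int Vu\,(A+E)^{-1}h=-\int h\,(A_1+E)^{-1}(Vu).
\]
Hence $u\in\dom(A_1)$, and
\begin{equation} \label{3.4}
t^{-1}(I-P_t)u\to-(V+E)u\ \text{ in }L^1\text{ as }t\downarrow0.
\end{equation}

\smallskip\noindent
$(2)$ \emph{A weighted estimate.} Let $0\leq\nu\in L^1\cap L^\infty$ be
$\Gamma$-invariant, and set $\omega=(A+1)^{-1}\nu$ and $w=1+\omega$. Then
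\begin{equation} \label{3.5}
t^{-1}(w-P_tw)\geq t^{-1}(\omega-P_t\omega)\to\nu-\omega\ \text{ in }L^1.
\end{equation}
Let $\phi$ and $\Psi=\Psi_k$ be given by \eqref{3.1}. Both belong to
$\cK\cap L^\infty$. Divide \eqref{3.2} by $t$ and let $t\downarrow0$. Since
$\beta>0$, relations \eqref{3.4}, \eqref{3.5} and the spectral theorem show that
$\Psi\in\dom(A^{1/2})$ and
\begin{equation} \label{3.6}
\beta\|A^{1/2}\Psi\|^2+\frac{s^2}2\int\Big(\frac\nu w-1\Big)\Psi^2
\leq-\int(V+E)u\phi.
\end{equation}
The functions $P_t\Psi\in\cD\cap\cK$ are uniformly bounded and converge to $\Psi$
in the form norm of $A$. As $V\in L^1$, Hypothesis \ref{h3.1}\,$(iv)$ passes to
the limit and gives $\beta\|A^{1/2}\Psi\|^2\geq-\int(V+b)\Psi^2$.

Let $B_k=\{|u|>kw^s\}$. Outside $B_k$ one has $u\phi=\Psi^2$. On $B_k$ one has
$u\phi=k|u|\geq k^2w^s=\Psi^2$. Consequently, \eqref{3.6} implies
\begin{equation} \label{3.7}
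\int\Big(1+\frac{s^2\nu}{2w}\Big)\Psi_k^2\leq-\int V(u\phi-\Psi_k^2)
\leq k\int_{B_k}V_-|u|.
\end{equation}

\smallskip\noindent
$(3)$ \emph{Choice of the weight.} For $\lambda\geq2$ let $W=\min(V_-,\lambda)$.
The bound on the distribution function of $V_-$ yields
\begin{equation} \label{3.8}
\int W^p\leq C\ln\lambda,\quad\|V_--W\|\leq C\lambda^{1-p/2}.
\end{equation}
Given $\e>0$, take $\nu=2s^{-2}\e W^p$. Young's inequality
$a_1a_2\leq a_1^p+a_2^{p'}$ with $a_1=(\e k^2w^{s-1})^{1/p}W$, together with
$p'/p=s$, gives
\[
kW|u|\leq\e W^pk^2w^{s-1}+\e^{-s}(kw^s)^{1-s}|u|^{1+s}.
\]
On $B_k$ the first term on the right equals $s^2\nu\Psi_k^2/(2w)$, so it is
absorbed by the left side of \eqref{3.7}. Also, $|\Psi_k|$ increases with $k$.
With $\alpha=(p-2)/4$, we obtain for $1\leq k\leq\lambda^\alpha$ that
\begin{equation} \label{3.9}
\|\Psi_1\|^2\leq\e^{-s}\int_{B_k}(kw^s)^{1-s}|u|^{1+s}+C\lambda^{-\alpha}\|u\|.
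\end{equation}

\smallskip\noindent
$(4)$ \emph{Averaging over $k$.} The weight $w$ does not depend on $k$, and
pointwise on $X$,
\[
\int_0^{w^{-s}|u|}(kw^s)^{1-s}|u|^{1+s}\,\frac{dk}k=\frac{u^2}{1-s}.
\]
Averaging \eqref{3.9} over $[1,\lambda^\alpha]$ with respect to $dk/k$ therefore
gives
\begin{equation} \label{3.10}
\int\min(w^{-s}u^2,w^s)=\|\Psi_1\|^2
\leq\frac{\e^{-s}\|u\|^2}{\alpha(1-s)\ln\lambda}+C\lambda^{-\alpha}\|u\|.
\end{equation}
Choose $\e=(\ln\lambda)^{-2/(1+s)}$ and let $\lambda\to\infty$. Then
\[
\e\ln\lambda=\e^{-s}/\ln\lambda=(\ln\lambda)^{-(1-s)/(1+s)}\to0.
\]
So the right side of \eqref{3.10} tends to zero, and by \eqref{3.8} so does
$\|w-1\|_1\leq\|\nu\|_1$. Along a sequence, $w\to1$ a.e. Fatou's lemma now gives
$\int\min(u^2,1)=0$.
\end{proof}

\begin{remark} \label{r3.4}
Theorem \ref{t3.3} needs no Sobolev inequality and no hypercontractivity (compare
\cite[Sect.~X.9]{RS}). For no $p>2$ can the constant $\beta$ be increased. Indeed,
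through the proofs of Lemma \ref{l4.5} and Theorem \ref{t4.7}, a larger constant
would contradict the necessity part of Theorem \ref{t1.1} in dimensions
$n\geq2p$. \hfill$\diamond$
\end{remark}

We shall apply Theorem \ref{t3.3} on $\R^n$, with $V\in L^2(\R^n)$ and
$\dom(A)=H^\ell(\R^n)$, $\ell=1,2$. There $\cD$ can be replaced by
$C_0^\infty(\R^n)$ in both the hypothesis and the conclusion. To see this,
approximate $g\in\cD$ by radial mollification and radial cutoffs. The approximants
$g_j$ are uniformly bounded and converge in $H^\ell$, so that $Vg_j\to Vg$ in
$L^2$. They also retain any symmetry of $g$ under permutations of coordinates.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local Deficiency Indices and Decoupling without Separation} \label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to Schr\"odinger operators and admit $\beta=0$ again.

\begin{hypothesis} \label{h4.1}
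The set $\Sigma\subsetneq\R^n$ is closed, $\Omega=\R^n\setminus\Sigma$, and
$V\in L^2_{\loc}(\Omega)$ is real-valued and satisfies \eqref{1.1} with
$\beta\in[0,1)$.
\end{hypothesis}

Put $L=-\Delta+V+b+2$. Let $\gh$ be the closure of the form $(g,Lg)$ on
$C_0^\infty(\Omega)$, and let $\cQ$ be its domain. By \eqref{1.1},
$\cQ\subseteq H^1(\R^n)$ and
\begin{equation} \label{4.1}
\gh[v]:=\gh(v,v)\geq s^2\|\nabla v\|^2+2\|v\|^2,\quad v\in\cQ.
\end{equation}
In \cite{GMNT16} one localizes in $\dom(H^*)/\dom(H)$, with cutoffs that are
locally constant near $\Sigma$. General cutoffs need not preserve $\dom(H^*)$, so
we work instead with
\[
\cM=\big\{u\in L^2(\Omega)\,\big|\,|(u,Lg)|\leq C_u\gh[g]^{1/2}
\text{ for all }g\in C_0^\infty(\Omega)\big\}.
\]
Let $\cN=\ker(H^*+b+2)$. For $v\in\cQ$ one has $(v,Lg)=\gh(v,g)$. The Riesz
representation theorem in $(\cQ,\gh)$ therefore shows that
\begin{equation} \label{4.2}
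\cM=\cQ\dotplus\cN,\quad\Def(H)=\dim(\cM/\cQ).
\end{equation}

Multiplication by a real $\phi\in C_0^\infty(\R^n)$ is bounded on $\cQ$ and
preserves $\cM$. Indeed, for $g\in C_0^\infty(\Omega)$ and any real smooth $\phi$,
\begin{equation} \label{4.3}
\gh[\phi g]=\operatorname{Re}\gh(g,\phi^2g)+\|g\nabla\phi\|^2.
\end{equation}
Add this identity to the one for $(c^2-\phi^2)^{1/2}$, where
$c>\|\phi\|_\infty$. Since $\gh\geq0$, the result is $\gh[\phi g]\leq C\gh[g]$.
This proves the first assertion, and extends \eqref{4.3} to all $g\in\cQ$ when
$\phi\in C_0^\infty(\R^n)$. The second assertion follows from \eqref{4.1} and
\begin{equation} \label{4.4}
(\phi u,Lg)=(u,L(\phi g))+(u,2\nabla\phi\cdot\nabla g+g\Delta\phi).
\end{equation}

\begin{definition} \label{d4.2}
For $x\in\R^n$, let $\cM_x$ be the subspace of those $u\in\cM$ for which
$\phi u\in\cQ$ for some real $\phi\in C_0^\infty(\R^n)$ equal to $1$ near $x$. The
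local deficiency index at $x$ and the singular set of $u\in\cM$ are
\[
\Def_x(H)=\dim(\cM/\cM_x),\quad S(u)=\{x\in\R^n\,|\,u\notin\cM_x\}.
\]
\end{definition}

Note that $\cQ\subseteq\cM_x$, so $\Def_x(H)\leq\Def(H)$. The set $S(u)$ is
closed, and a partition of unity shows that $\phi u\in\cQ$ for all
$\phi\in C_0^\infty(\R^n\setminus S(u))$. We say that $(\Sigma,V)$ and
$(\Sigma',V')$ \emph{agree near $x$} if $x$ has an open neighborhood $U$ with
$\Sigma\cap U=\Sigma'\cap U$ and $V-V'\in L^\infty(U\setminus\Sigma)$.

\begin{lemma} \label{l4.3}
If two pairs satisfying Hypothesis \ref{h4.1} agree near $x$, then the associated
operators $H$ and $H'$ satisfy $\Def_x(H)=\Def_x(H')$.
\end{lemma}
\begin{proof}
Primes refer to the second pair. Choose a real $\phi\in C_0^\infty(U)$ equal to
$1$ near $x$. On $C_0^\infty(U\setminus\Sigma)$ the forms $\gh$ and $\gh'$ define
equivalent norms. Hence multiplication by $\phi$ is bounded from $\cQ$ to $\cQ'$
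and from $\cQ'$ to $\cQ$. For $u\in\cM$ and $g\in C_0^\infty(\Omega')$, the
computation \eqref{4.4} gives
\[
|(\phi u,L'g)|\leq|(u,L(\phi g))|+C\|u\|\,\|g\|_{H^1}\leq C\gh'[g]^{1/2}.
\]
Thus $\phi\cM\subseteq\cM'$ and $\phi\cM_x\subseteq\cM'_x$, and likewise with the
pairs interchanged. The two induced maps between the quotients are mutually
inverse, because $u-\phi^2u$ vanishes near $x$.
\end{proof}

The next theorem is the main step. It uses no integrability of $V$ beyond
Hypothesis \ref{h4.1}.

\begin{theorem} \label{t4.4}
Assume Hypothesis \ref{h4.1}. If $u\in\cM$ and $C_{2,p}(S(u))=0$, then $u\in\cQ$.
\end{theorem}
\begin{proof}
By \eqref{4.2} we may assume $u\in\cN$, and must show $u=0$.

\smallskip\noindent
$(1)$ \emph{Agmon's identity.} We claim that
\begin{equation} \label{4.5}
\gh[fu]=\|u\nabla f\|^2\quad\text{for real }f\in C_0^\infty(\R^n\setminus S(u)).
\end{equation}
Take $\phi\in C_0^\infty(\R^n\setminus S(u))$ equal to $1$ near $\supp(f)$, and
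put $v=\phi u\in\cQ$. For $g\in C_0^\infty(\Omega)$ one has
$\gh(v,f^2g)=(u,L(f^2g))=0$. By density, $\gh(v,f^2v)=0$. Now \eqref{4.3} gives
\eqref{4.5}.

\smallskip\noindent
$(2)$ \emph{A weighted estimate.} Let $\zeta\in C_0^\infty(\R^n\setminus S(u))$
with $0\leq\zeta\leq1$, and let $0\leq\nu\in C_0^\infty(\R^n)$. Define
\[
z=\zeta^{4/s},\quad w=1+G*\nu,\quad f=(z/w)^{s/2}=\zeta^2w^{-s/2},\quad\Psi=fu.
\]
Then $z\in C^2(\R^n)$, $f$ is smooth, and $\Psi\in\cQ$. Integrals containing
$\Psi$ are taken over $\{\zeta>0\}$. On that set,
\begin{equation} \label{4.6}
\frac{|\Delta z|}z+\frac{|\nabla z|^2}{z^2}
\leq C\,\frac{|\Delta\zeta|+|\nabla\zeta|^2}{\zeta^2},\quad
\frac{|\Psi|^2}{\zeta^2}\leq|u|^2,
\end{equation}
where $C$ depends only on $s$. Apply Lemma \ref{l2.2} with $z+\delta$ in place of
$z$, and let $\delta\downarrow0$. By \eqref{4.6} and dominated convergence,
\[
\|u\nabla f\|^2=\frac{s^2}4\int\Big|\nabla\ln\frac zw\Big|^2|\Psi|^2
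\leq s^2\|\nabla\Psi\|^2
+\frac{s^2}2\int\Big(\frac{\Delta z}z+\frac{\Delta w}w\Big)|\Psi|^2.
\]
By \eqref{4.5} and \eqref{4.1}, the left side is at least
$s^2\|\nabla\Psi\|^2+2\|\Psi\|^2$, so the gradient terms cancel. Since
$\Delta w\leq w-\nu$ and $s\leq1$, we conclude that
\begin{equation} \label{4.7}
\int\Big(1+\frac\nu w\Big)|\Psi|^2\leq\int\frac{\Delta z}z|\Psi|^2.
\end{equation}

\smallskip\noindent
$(3)$ \emph{Choice of $\zeta$ and $\nu$.} Fix $\theta\in C_0^\infty(B(0;2))$ with
$0\leq\theta\leq1$ and $\theta=1$ on $B(0;1)$, and fix $R,\Lambda\geq1$. Let
$\eta_j$ be given by Theorem \ref{t2.1}\,$(ii)$ for
$K=S(u)\cap\overline{B(0;2R)}$. Take $\zeta=\theta(\cdot/R)(1-\eta_j)$. By
\eqref{4.6},
\[
\frac{\Delta z}z\leq\frac{C_0R^{-2}+Q_j}{\zeta^2},\quad
Q_j=C_0\big(|\Delta\eta_j|+|\nabla\eta_j|^2\big),
\]
where $C_0$ is independent of $R$, $\Lambda$, and $j$. Since $\|Q_j\|_p\to0$, we
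can choose $\nu=\nu_j\in C_0^\infty(\R^n)$ with $\nu_j\geq(\Lambda Q_j)^p$ and
$\|\nu_j\|_1\to0$. Young's inequality gives
\[
\frac{Q_j}{\zeta^2}\leq\frac{(\Lambda Q_j)^p}w+\Lambda^{-p'}w^s\zeta^{-2p'}.
\]
Moreover, $w^s\zeta^{-2p'}|\Psi|^2=\zeta^{4-2p'}|u|^2\leq|u|^2$, because
$p'\leq2$. Inserting these bounds in \eqref{4.7} yields
\[
\int\zeta^4w^{-s}|u|^2\leq\big(C_0R^{-2}+\Lambda^{-p'}\big)\|u\|^2.
\]
Along a subsequence, $\eta_j\to0$ and $G*\nu_j\to0$ a.e. By Fatou's lemma the same
bound holds for $\int_{B(0;R)}|u|^2$. Letting $\Lambda,R\to\infty$ gives $u=0$.
\end{proof}

At points of $\Omega$, the local index is controlled by Theorem \ref{t3.3}.

\begin{lemma} \label{l4.5}
Assume Hypothesis \ref{h4.1}. Let $V_-\in L^{q,\infty}_{\loc}(\Omega)$ with
$q\geq2$, and suppose that $q\geq p$ or $q>n/2$. Then $\Def_x(H)=0$ for all
$x\in\Omega$.
\end{lemma}
\begin{proof}
Choose $\chi\in C_0^\infty(\Omega)$ with $0\leq\chi\leq1$ and $\chi=1$ near $x$.
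By \eqref{2.2}, $V'=\chi^2V\in L^2(\R^n)$ is $\beta$-stable on all of $\R^n$. In
view of Lemma \ref{l4.3}, it suffices to show that $-\Delta+V'$ is essentially
self-adjoint on $C_0^\infty(\R^n)$.

If $\beta>0$ and $q\geq p$, this is Theorem \ref{t3.3}. If $\beta=0$, then
$V'\geq-b$ a.e., and Theorem \ref{t3.3} applies with any exponent greater than
$2$. If $q>\max(2,n/2)$, pick $r$ strictly between these two numbers. Then
$V'_-\in L^r(\R^n)$ is infinitesimally form bounded, and Theorem \ref{t3.3}
applies with exponent $r$. In the remaining case $q=2$ and $n\leq3$, and the
Kato--Rellich theorem applies \cite[Theorem~X.15]{RS}.
\end{proof}

The following potentials show that $p$ is the right exponent.

\begin{lemma} \label{l4.6}
Let $\mu\neq0$ be a finite positive measure on a compact set $K$. Put $w=G*\mu$
and $a=p'/2$. Define $V_\mu=-\frac\beta4|\nabla\ln w|^2$ on $\R^n\setminus K$, and
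$V_\mu=0$ on $K$. Then \eqref{1.1} holds for $V_\mu$ with $b=\beta/2$ and all
$g\in C_0^\infty(\R^n)$, and
\begin{equation} \label{4.8}
(-\Delta+V_\mu+a)w^a=0\ \text{ in }\R^n\setminus K.
\end{equation}
If $K\subseteq\Sigma$ and $w\in L^{p'}(\R^n)$, then the operator $H$ associated
with $(\Sigma,V_\mu)$ is not self-adjoint.
\end{lemma}
\begin{proof}
The mollifications $w_\delta$ of $w$ satisfy $\Delta w_\delta\leq w_\delta$. Apply
\eqref{2.1} to $z=1$ and $w_\delta$, and use Fatou's lemma on $\R^n\setminus K$.
This proves the first assertion. Off $K$, the function $w$ is smooth and
$\Delta w=w$. So $\Delta w^a=\big(a+a(a-1)|\nabla\ln w|^2\big)w^a$ there. Since
$a(a-1)=(s^2-1)/4=-\beta/4$, this is \eqref{4.8}. Under the last assumptions,
$0\neq w^a\in\ker(H^*+a)$, while $H\geq-\beta/2>-a$.
\end{proof}

\begin{theorem} \label{t4.7}
Let $\beta\in[0,1)$ and $F\subseteq\R^n$. The identity
\begin{equation} \label{4.9}
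\Def(H)=\sum_{x\in\R^n\setminus F}\Def_x(H),
\end{equation}
with the value $\infty$ allowed, holds for all $\beta$-stable pairs $(\Sigma,V)$
if and only if $C_{2,p}(F)=0$.
\end{theorem}
\begin{proof}
Suppose $C_{2,p}(F)=0$, and consider the natural map
\[
\cM/\cQ\to\prod_{x\notin F}\cM/\cM_x.
\]
If the class of $u$ lies in its kernel, then $S(u)\subseteq F$. So the map is
injective by Theorem \ref{t4.4}. Together with \eqref{4.2}, this proves that the
left side of \eqref{4.9} is at most the right side.

Next, let $x_1,\dots,x_\ell$ be distinct and $u_1,\dots,u_\ell\in\cM$. Choose real
$\phi_i\in C_0^\infty(\R^n)$ with disjoint supports and $\phi_i=1$ near $x_i$.
Then $u=\sum_i\phi_iu_i\in\cM$ satisfies $u-u_i\in\cM_{x_i}$ for every $i$. Thus
$\cM/\cQ$ maps onto $\prod_i\cM/\cM_{x_i}$, which gives the opposite inequality.

If $C_{2,p}(F)>0$, choose a compact $K\subseteq F$ and a measure $\mu$ as in
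Theorem \ref{t2.1}\,$(i)$, and consider the pair $(K,V_\mu)$. The left side of
\eqref{4.9} is positive by Lemma \ref{l4.6}. The right side is zero by Lemma
\ref{l4.5}.
\end{proof}

In the form considered in \cite{GMNT16}, the result reads as follows.

\begin{corollary} \label{c4.8}
Let $(\Sigma,V)$ and $(\Sigma_j,V_j)$, $j\in J\subseteq\N$, be $\beta$-stable,
with constants $b$ that may depend on $j$. Let $H$ and $H_j$ be the associated
operators, and assume $(V_j)_-\in L^{p,\infty}_{\loc}(\R^n\setminus\Sigma_j)$. Let
$C_{2,p}(F)=0$. Suppose that for each $x\notin F$ there is $j\in J$ such that
$(\Sigma,V)$ and $(\Sigma_j,V_j)$ agree near $x$, and $x\notin\Sigma_k$ for all
$k\neq j$. Then
\[
\Def(H)=\sum_{j\in J}\Def(H_j).
\]
\end{corollary}
\begin{proof}
By Lemmas \ref{l4.3} and \ref{l4.5}, $\Def_x(H)=\sum_{k}\Def_x(H_k)$ for
$x\notin F$. Sum over $x$, and apply \eqref{4.9} to $H$ and to each $H_k$.
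\end{proof}

\begin{corollary} \label{c4.9}
Assume Hypothesis \ref{h4.1} with $n\geq4$ and $\beta\leq n(n-4)/(n-2)^2$. Then
$\Def(H)$ is either $0$ or $\infty$.
\end{corollary}
\begin{proof}
Here $2p\leq n$. If $\Def(H)<\infty$, then \eqref{4.9} with $F=\emptyset$ shows
that only finitely many local indices are nonzero. The corresponding points form a
set $F$ of capacity zero, and \eqref{4.9} for this $F$ gives $\Def(H)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications to Multipolar and Many-Body Operators, and the Proof of
the Main Theorem} \label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with the multipolar potentials of \cite{FMT07}, \cite{GMNT16}. Uniform
separation of the poles can be replaced by a bound on the total strength of each
small cluster.

\begin{corollary} \label{c5.1}
Let $n\geq5$ and $\delta,r>0$. Let $\Sigma$ be closed with
$C_{2,n/2}(\Sigma)=0$, for instance, closed and countable. Suppose that
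$x_j\in\Sigma$ and $c_j\geq0$, $j\in J\subseteq\N$, satisfy
\[
\sum_{x_j\in B(y;r)}c_j\leq\frac{n(n-4)}4,\quad y\in\R^n.
\]
If $V\in L^2_{\loc}(\Omega)$ and
$V(x)\geq-\sum_jc_j|x-x_j|^{-2}\chi_{B(x_j;\delta)}(x)$, then $H$ is self-adjoint.
\end{corollary}
\begin{proof}
Let $\beta=n(n-4)/(n-2)^2$, so that $p=n/2$. On $B(y;r/2)$, the poles outside
$B(y;r)$ contribute a function that is bounded uniformly in $y$. Hardy's
inequality, applied at each remaining pole, gives \eqref{1.1} for $g$ supported in
$B(y;r/2)$, with $b$ independent of $y$. Summing \eqref{2.2} over a periodic
partition of unity $\sum_i\chi_i^2=1$ subordinate to such balls shows that $V$ is
$\beta$-stable. Since $V_-\in L^\infty_{\loc}(\Omega)$, Lemma \ref{l4.5} and
Theorem \ref{t4.7} with $F=\Sigma$ apply.
\end{proof}

Next, consider $N\geq2$ particles in $\R^d$. Let $n=Nd$ and
$\Sigma_{ij}=\{x\in\R^{n}\,|\,x_i=x_j\}$. Let $\Sigma=\bigcup_{i<j}\Sigma_{ij}$,
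and let $F$ be the set of points lying on at least two of these planes.

\begin{theorem} \label{t5.2}
Let $d\geq2$, and let $v_{ij}\in L^\infty_{\loc}(\R^d\setminus\{0\})$ and
$W\in L^\infty_{\loc}(\R^n\setminus F)$ be real-valued. Suppose that
\[
V(x)=\sum_{i<j}v_{ij}(x_i-x_j)+W(x)
\]
is $\beta$-stable on $\R^n\setminus\Sigma$ with $\beta=1-(d-1)^{-2}$. Then
$-\Delta+V$ is essentially self-adjoint on $C_0^\infty(\R^n\setminus\Sigma)$ if
and only if every two-body operator $-2\Delta+v_{ij}\chi_{B(0;1)}$ is essentially
self-adjoint on $C_0^\infty(\R^d\setminus\{0\})$.
\end{theorem}
\begin{proof}
Here $p=d$. The set $F$ is a finite union of subspaces of codimension $2d$, so
$C_{2,p}(F)=0$. By Theorem \ref{t4.7} and Lemma \ref{l4.5}, $H$ is self-adjoint if
and only if $\Def_x(H)=0$ for all $i<j$ and all $x\in\Sigma_{ij}\setminus F$.

Fix $i<j$. Use orthogonal coordinates $(y,y')$ with $y=(x_i-x_j)/\sqrt2$, and put
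$v(y)=(v_{ij}\chi_{B(0;1)})(\sqrt2\,y)$. The closure $h$ of
$(-\Delta+v)\upharpoonright_{C_0^\infty(\R^d\setminus\{0\})}$ is unitarily
equivalent to the closure of the two-body operator in the statement.

Near each point of $\Sigma_{ij}\setminus F$, the function $V-v(y)$ is bounded.
Test \eqref{1.1} with products $g(y)g_0(y')$ supported near one such point, with
$g_0$ fixed. This gives \eqref{1.1} for $v$ and all $g$ supported in a small
punctured ball about $0$. Since $v$ is bounded outside every neighborhood of $0$,
\eqref{2.2} shows that $v$ is $\beta$-stable on $\R^d\setminus\{0\}$. Hence the
pair $(\Sigma_{ij},v(y))$ is $\beta$-stable in $\R^n$. Let $\wti H$ be the
associated operator.

By Lemma \ref{l4.3}, $\Def_x(H)=\Def_x(\wti H)$ for $x\in\Sigma_{ij}\setminus F$.
The index $\Def_x(\wti H)$ is constant on $\Sigma_{ij}$ by translation invariance,
and it vanishes elsewhere. By Theorem \ref{t4.7}, this constant is zero if and
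only if $\wti H$ is self-adjoint.

If $h$ is self-adjoint, then so is $\wti H$, by \cite[Theorem~VIII.33]{RS}.
Conversely, for $u\in\dom(h^*)$ and $0\neq g_0\in C_0^\infty(\R^{n-d})$ one has
\[
\wti H^*(u\otimes g_0)=h^*u\otimes g_0-u\otimes\Delta g_0.
\]
So if $\wti H^*$ is symmetric, then $h^*$ is symmetric, and $h$ is self-adjoint.
\end{proof}

For $d=3$ the hypothesis is $\frac34$-stability. It holds for every $N$ if $W=0$
and each $v_{ij}$ is bounded from below by $-C(1+|x|^{-1})$, however irregular its
repulsive core may be.

Theorem \ref{t3.3} also covers nonlocal kinetic energies. For $M\geq0$, let
\[
T=\sum_{i=1}^N\big(-\Delta_{x_i}+M^2\big)^{1/2},\quad\dom(T)=H^1(\R^{3N}).
\]
Let $\cK$ be $L^2(\R^{3N})$, or its symmetric or antisymmetric subspace. In the
last two cases $V$ is assumed to be invariant under permutations of the particles.

\begin{theorem} \label{t5.3}
Let $0<\beta<1$, and let $V\in L^2_{\loc}(\R^{3N})$ be real-valued with
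$V_-\in L^{p,\infty}_{\loc}(\R^{3N})$. If $\beta T+V$ is bounded from below on
$\cD_0=C_0^\infty(\R^{3N})\cap\cK$, then $T+V$ is essentially self-adjoint on
$\cD_0$.
\end{theorem}
\begin{proof}
By subordination, $e^{-tT}$ is sub-Markovian. The symbol of $T$ is Lipschitz.
Taking Fourier transforms, one finds for $\chi\in C_0^\infty(\R^{3N})$ and
$\chi_R=\chi(\cdot/R)$ that
\begin{equation} \label{5.1}
\|[T,\chi_R]\|\leq\frac CR\int|\xi|\,|\widehat\chi(\xi)|\,d\xi.
\end{equation}
Choose real, radial, smooth $\chi$, $\theta$, $\wti\theta$ such that $\chi$,
$\theta$, and $1-\wti\theta$ have compact support, $\chi=1$ on $B(0;1)$,
$\theta=1$ on $\supp(\chi)$, and $\theta^2+\wti\theta^2=1$. For $R\geq1$,
\[
\theta_RT\theta_R\leq\theta_RT\theta_R+\wti\theta_RT\wti\theta_R
=T+\theta_R[T,\theta_R]+\wti\theta_R[T,\wti\theta_R]\leq T+C.
\]
Hence $\beta T+\theta_R^2V\geq\theta_R(\beta T+V)\theta_R-C$ on $\cD_0$. So there
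is an $E$, independent of $R$, such that $\beta T+V+E\geq1$ and
$\beta T+\theta_R^2V+E\geq1$ on $\cD_0$. By Theorem \ref{t3.3}, the operator
$L_R=T+\theta_R^2V+E$ maps $\cD_0$ onto a dense subspace of $\cK$.

Let $u\in\cK$ be orthogonal to $(T+V+E)\cD_0$. For $g\in\cD_0$, \eqref{5.1} gives
\[
|(\chi_Ru,L_Rg)|=|(u,[\chi_R,T]g)|\leq CR^{-1}\|u\|\,\|L_Rg\|.
\]
Thus $\|\chi_Ru\|\leq CR^{-1}\|u\|$, and letting $R\to\infty$ gives $u=0$.
\end{proof}

\begin{remark} \label{r5.4}
Finite sums of Coulomb potentials belong to $L^{3,\infty}_{\loc}(\R^{3N})$, so
Theorem \ref{t5.3} applies to them with $\beta=3/4$. In particular, suppose that
the gravitating Hamiltonian $T-\gamma\sum_{i<j}|x_i-x_j|^{-1}$ of $N$ bosons, or
of $N$ fermions, is bounded from below for $\gamma=\gamma_0$. Then it is
essentially self-adjoint for $0\leq\gamma\leq\frac34\gamma_0$, for every $N$. For
fermions, no lower bound on the full space $L^2(\R^{3N})$ is needed. We do not
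claim that $3/4$ is optimal for these particular operators. \hfill$\diamond$
\end{remark}

It remains to prove the theorem stated in the introduction.

\begin{proof}[Proof of Theorem \ref{t1.1}]
Assume $(ii)$. Theorem \ref{t4.7} with $F=\Sigma$ and Lemma \ref{l4.5} give
$\Def(H)=\sum_{x\in\Omega}\Def_x(H)=0$. This proves $(i)$.

Suppose $C_{2,p}(\Sigma)>0$. Then Theorem \ref{t2.1}\,$(i)$ and Lemma \ref{l4.6}
provide a nonpositive, $\beta$-stable $V_\mu\in C^\infty(\Omega)$ for which $H$ is
not self-adjoint.

Finally, suppose that $2\leq q<p$ and $q\leq n/2$. Then $\beta>0$ and $n\geq4$.

\smallskip\noindent
\emph{The case $n\geq5$.} Choose $\kappa\in(4,2p)$ with $2q\leq\kappa\leq n$. Take
$K\subset\Omega$ and $\mu$ as in Lemma \ref{lA.1}, and write
$\rho=\dist(\cdot,K)$. By \eqref{A.2}, $|V_\mu|\leq C\rho^{-2}$ near $K$. So
\eqref{A.1} gives
\[
V_\mu\in L^{\kappa/2,\infty}_{\loc}(\R^n)\subseteq
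L^2_{\loc}(\R^n)\cap L^{q,\infty}_{\loc}(\R^n).
\]
By Lemma \ref{l4.6}, $V_\mu$ is $\beta$-stable. The inequality $\kappa<2p$ is
equivalent to $(\kappa-2)p'<\kappa$. Hence \eqref{A.1}, \eqref{A.2}, and the
exponential decay of $w=G*\mu$ show that $w\in L^{p'}(\R^n)$, that is,
$w^a\in L^2(\R^n)$. By Lemma \ref{lA.2}, equation \eqref{4.8} holds across $K$.
Thus $0\neq w^a\in\ker(H^*+a)$, while $H\geq-\beta/2>-a$. So $H$ is not
self-adjoint.

\smallskip\noindent
\emph{The case $n=4$.} Here $q=2$, and we use a logarithmic example of a type
going back to \cite{Si73}. After a translation, $B=B(0;r)\subset\Omega$ for some
$r<1/2$. With $t=\ln(1/|x|)$, put
\[
u=|x|^{-2}t^{-1}\ \text{ on }B,\quad V=-2|x|^{-2}(t^{-1}-t^{-2})\chi_B.
\]
Then $u\in L^2(B)$ and $V\in L^2(\R^4)$. Since $|x|^2V(x)\to0$ as $x\to0$, Hardy's
inequality shows that $V$ is $\beta$-stable. On radial functions,
$\Delta=|x|^{-2}(\partial_t^2-2\partial_t)$. It follows that $\Delta u=Vu$ in
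$B\setminus\{0\}$, and hence in $B$ by Lemma \ref{lA.2}. If
$\chi\in C_0^\infty(B)$ equals $1$ near $0$, then $\chi u\in\dom(H^*)$. But
$\chi u\notin H^1(\R^4)$, whereas $\dom(H)\subseteq\cQ\subseteq H^1(\R^4)$. So
$H\neq H^*$.
\end{proof}

If $q<\min(p,n/2)$, one can take $\kappa>2q$ above. The counterexample then lies
in the ordinary Lebesgue space $L^q_{\loc}(\R^n)$.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Potentials of Measures on Sets of Prescribed Codimension} \label{sA}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove the two elementary facts used in the counterexamples.

\begin{lemma} \label{lA.1}
Let $2<\kappa\leq n$. Every ball in $\R^n$ contains a compact set $K$, carrying a
finite positive measure $\mu\neq0$, such that $\rho=\dist(\cdot,K)$ and $w=G*\mu$
satisfy
\begin{gather}
|\{\rho<r\}|\leq Cr^\kappa\quad\text{for }0<r\leq1, \label{A.1}\\
C^{-1}\rho^{2-\kappa}\leq w\leq C\rho^{2-\kappa},\quad
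|\nabla w|\leq C\rho^{1-\kappa}\quad\text{on }\{0<\rho\leq1\}. \label{A.2}
\end{gather}
\end{lemma}
\begin{proof}
For $\kappa=n$ take a point mass. Otherwise let $K$ be a scaled and translated
product of $n$ copies of a self-similar Cantor set of dimension $1-\kappa/n$, with
its natural measure. In both cases $\mu(B(x;r))\leq Cr^{n-\kappa}$ for all $x$ and
$r$, and $\mu(B(x;r))\geq C^{-1}r^{n-\kappa}$ for $x\in K$ and $r\leq1$. So a
maximal $r$-separated subset of $K$ has at most $Cr^{\kappa-n}$ points, which
gives \eqref{A.1}.

Since $n\geq3$, one has $G(x)\leq C|x|^{2-n}$ and $|\nabla G(x)|\leq C|x|^{1-n}$
for all $x\neq0$, and $G(x)\geq C^{-1}|x|^{2-n}$ for $|x|\leq2$. The upper bounds
in \eqref{A.2} follow by summing over the shells
$2^j\rho(x)\leq|x-y|<2^{j+1}\rho(x)$, $j\geq0$. The lower bound follows from
$\mu(B(x;2\rho(x)))\geq C^{-1}\rho(x)^{n-\kappa}$.
\end{proof}

\begin{lemma} \label{lA.2}
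Let $U\subseteq\R^n$ be open, and let $K\subset U$ be compact and satisfy
\eqref{A.1} with $\kappa\geq4$. Let $u,W\in L^2_{\loc}(U)$. If $\Delta u=Wu$ in
the sense of distributions in $U\setminus K$, then the same holds in $U$.
\end{lemma}
\begin{proof}
Mollifying the characteristic function of $\{\rho>2r\}$ gives a smooth $\chi_r$
with $0\leq\chi_r\leq1$, $\chi_r=0$ on $\{\rho<r\}$, $\chi_r=1$ on
$\{\rho>3r\}$, and $|\nabla\chi_r|^2+|\Delta\chi_r|\leq Cr^{-2}$. Test the
equation with $\chi_rg$, where $g\in C_0^\infty(U)$. For small $r$, the terms
containing derivatives of $\chi_r$ are bounded by
\[
Cr^{-2}\int_{\{\rho\leq3r\}}|u|\leq Cr^{\kappa/2-2}\|u\|_{L^2(\{\rho\leq3r\})},
\]
which tends to zero as $r\downarrow0$. The other terms converge by dominated
convergence.
\end{proof}

\end{document}
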